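\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fn}{\footnote}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{\bf Individual Risk and Random Matching\\ without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Models in which a continuum of independent shocks cancel exactly have been
obtained from ultrafilters, transfinite recursions or nonmeasurable sets. We
show that none of these is needed. A one-line formula defines a function of
Baire class two that is an i.i.d.\ process on a Fubini extension consisting of
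Borel sets. Shocks to groups of agents and independent random matching also
have Borel models. Only dependent choice is used. The result is sharp in two
ways. Sample functions of Baire class one are impossible, whatever the measure
on the agents. And the theorem of Sun and Zhang, that the agent space can be an
extension of the Lebesgue unit interval, is equivalent to the existence of a
nonmeasurable set, as is its analogue for random matching.
\end{abstract}

\section{Introduction}

A continuum of agents who face independent shocks is a standard device in
economics. Its appeal is that individual risk should cancel in the aggregate,
leaving a deterministic distribution of outcomes. On the Lebesgue unit interval
this cannot be literally true. The sample functions of an i.i.d.\ process need
not be measurable, and when they are, the shocks cannot have their theoretical
distribution on every subinterval.\fn{See \cite{Doob}, \cite{Judd} and
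\cite{FG}.}

Sun \cite{Sun} proved that the cancellation does take place for an essentially
pairwise independent process that is measurable in a Fubini extension of the
usual product space. This is the exact law of large numbers. One must then show
that such processes exist. Loeb measure spaces provide examples (see
\cite{Anderson} and \cite{Sun}). Green \cite{Green} built a process with the
aggregation property by transfinite recursion. Sun and Zhang \cite{SZ} combined
a Loeb space with a partition of $[0,1]$ into nonmeasurable sets, and obtained an
agent space that extends the Lebesgue unit interval. Podczeck \cite{Podczeck}
dispensed with nonstandard analysis and showed that every super-atomless
probability space can serve as the agent space. Random matching has a similar
history. It was constructed by nonstandard methods in \cite{DS}, \cite{DQS18}
and \cite{DQS25}, and by standard measure theory in \cite{PP}.

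These results are all proved with the axiom of choice available, and to our
knowledge none of them provides a Borel process. Since the sample functions
cannot be Lebesgue measurable, one may suspect that no example can be written
down. That would be a serious objection to the theory. Elsewhere in economics,
dependence on the axiom of choice has been taken as evidence that an object is of
no practical use.\fn{See \cite{Zame} on intergenerational equity, and
\cite{Litak} and \cite{FS} on social choice with infinite populations.} So the
question is whether the absence of aggregate uncertainty belongs to ordinary
analysis or is a product of that axiom.

We show that it belongs to ordinary analysis. Read a binary sequence $x$ as a
countable table of keys and values, and let $x[y]$ be the value stored under the
key $y$, or zero if there is none. Then
\[
f(i,\omega)=i[\omega]\oplus\omega[i],
\]
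where $\oplus$ is digitwise addition modulo two, is an i.i.d.\ process on a
Fubini extension. The function $f$ is Borel, and the $\sigma$-algebras involved
are \emph{smaller} than the Borel $\sigma$-algebras. The same formula gives
independent shocks to all finite groups of agents. A second construction gives
Borel models of random matching, static or dynamic.

We also determine how far this can go. The function $f$ is of Baire class two,
and class one is impossible. Moreover, the only feature of the traditional model
that needs more than dependent choice is the requirement that agents have
distinct real numbers as measurable names. That requirement can be met if and
only if a nonmeasurable set exists. In particular, any one such set is enough to
put both individual risk and random matching on an extension of the Lebesgue unit
interval.

The closest earlier work is Green's \cite{Green}. He pulls Kolmogorov's product
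measure back along a function whose rows and columns take arbitrary values on
countable sets. We use the same pull-back. The new point in our first theorem is
that such a function can be explicit and Borel.\fn{The formula is modeled on the
description of the countable random graph as a symmetrized membership relation
\cite{Rado}. Altering a sample function on a negligible set of agents is an old
device; see \cite{Doob}, \cite{Judd} and \cite{Podczeck}. Measures are carried to
sets of full outer measure as in \cite{SZ}. The bijection in Lemma
\ref{L:names} is the Feistel construction of cryptography; see \cite{LR}.}

Section 2 fixes the definitions, Section 3 states the results, and the Appendix
contains the proofs.

\section{Basics}

We work throughout in ZF+DC, that is, in set theory with the axiom of choice
replaced by the axiom of dependent choice. This permits countably many successive
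choices and supports the usual theory of Borel measures on Polish spaces. Solovay
\cite{Solovay} showed that if an inaccessible cardinal is consistent, then so is
ZF+DC together with the statement that all sets of reals are Lebesgue measurable.

We use three facts about standard Borel spaces, whose usual proofs need only DC.
First, any two uncountable ones are Borel isomorphic, and if they carry atomless
Borel probability measures, the isomorphism can be taken to preserve them
\cite[15.6, 17.41]{Kechris}. Second, regular conditional distributions exist.
Third, if $\mathcal M(X)$ is the space of Borel probability measures on $X$,
there is a Borel map
\begin{equation}\label{E:random}
H:\mathcal M(X)\times[0,1]\to X
\end{equation}
such that $H(\tau,\cdot)$ has distribution $\tau$ under Lebesgue measure
\cite[Lemma 3.22, Theorem 6.3]{Kallenberg}.

Let $(I,\cI,\lambda)$ be an atomless probability space of agents and
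$(\Omega,\cF,P)$ a probability space of states. A \emph{coalition} is a set
$S\in\cI$ with $\lambda(S)>0$. A \emph{process} is a map $f$ from $I\times\Omega$
to a Polish space $X$ such that almost every $f_i=f(i,\cdot)$ is a random
variable and $i\mapsto Pf_i^{-1}(B)$ is measurable for every Borel set $B$. It is
\emph{essentially pairwise independent} if, for almost every $i$, the variable
$f_i$ is independent of $f_j$ for almost every $j$. The next two definitions
follow \cite{Sun} and \cite{SZ}.

\begin{definition}
A process $f$ has \emph{coalitional aggregate certainty} if almost every sample
function $f_\omega=f(\cdot,\omega)$ is $\cI$-measurable and, for each coalition
$S$, almost every $\omega$ satisfies
\[
\lambda\bigl(S\cap f_\omega^{-1}(B)\bigr)=\int_S Pf_i^{-1}(B)\ud\lambda
\qquad\text{for all Borel } B\subseteq X .
\]
\end{definition}

\begin{definition}
An extension $(I\times\Omega,\cI\boxtimes\cF,\lambda\boxtimes P)$ of the product
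probability space is a \emph{Fubini extension} if both iterated integrals of every
integrable function exist and equal its integral.\fn{As usual, the inner
integrals need only be defined outside a null set. By monotone convergence it is
enough to check the condition for bounded functions.} It is \emph{rich} if it
carries a measurable, essentially pairwise independent process whose random
variables are uniform on $[0,1]$. We call it \emph{Borel} if $I$ and $\Omega$ are
standard Borel spaces and $\cI$, $\cF$ and $\cI\boxtimes\cF$ consist of Borel
sets.
\end{definition}

The exact law of large numbers is the following part of Theorem 2.8 of
\cite{Sun}.\fn{Its proof uses no choice. Put
$u=1_S(i)\,[1_B(f)-Pf_i^{-1}(B)]$ and $U(\omega)=\int u_\omega\ud\lambda$. Two
applications of the Fubini property give
$\int U^2\ud P=\iint\bigl(\int u_iu_j\ud P\bigr)\ud\lambda(j)\ud\lambda(i)=0$.
Countably many sets $B$ suffice.}

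\begin{lemma}\label{L:lln}
An essentially pairwise independent process that is measurable in a Fubini
extension has coalitional aggregate certainty.
\end{lemma}

Shocks to groups of agents call for Fubini extensions of higher powers, as in
Keisler \cite{Keisler}.

\begin{definition}
A \emph{graded probability space} is a sequence of probability spaces
$(I^k,\cI_k,\lambda_k)$, $k\ge1$, each invariant under permutations of the
coordinates, such that the $(k+l)$-th is a Fubini extension of the product of the
$k$-th and the $l$-th.
\end{definition}

Finally, a function on a Polish space is of \emph{Baire class one} if the
preimage of every open set is a countable union of closed sets. For real functions
this means being a pointwise limit of continuous functions. A pointwise limit of
functions of class one is of \emph{Baire class two}.

\section{The main results}

Let $C=\{0,1\}^{\N}$, with digitwise addition $\oplus$ and the coin-tossing
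measure $\mu$, which we call uniform. Put $\beta(x)=\sum_{n\ge1}x_n2^{-n}$.
Splitting the digits into infinitely many infinite subsequences identifies $C$
with $\prod_{k\ge0}(C^k\times C)^{\N}$. Thus each $x\in C$ is a \emph{table}: for
every $k\geq 0$ it contains a sequence of entries, each with a key in $C^k$ and a
value in $C$.

For a set $F\subseteq C$ with $k$ elements, let $x[F]$ be the value of the first
entry whose key in $C^k$ lists the elements of $F$. If there is no such entry, let
$x[F]=0$. Write $x[y]$ for $x[\{y\}]$. For a nonempty finite set $E\subseteq C$,
define
\begin{equation}\label{E:xi}
\xi(E)=\bigoplus_{x\in E}x[E\setminus\{x\}].
\end{equation}

\begin{theorem}\label{T:risk}
There is a graded probability space $(C^k,\cI_k,\lambda_k)$, with $\lambda_1$
atomless and every $\cI_k$ consisting of Borel sets, that has the following
properties.

(1) For each $k$, the functions
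\[
\xi_{D,F}(x_1,\dots,x_k)=\xi(\{x_m:m\in D\}\cup F),
\]
where $\emptyset\ne D\subseteq\{1,\dots,k\}$ and $F\subseteq C$ is finite, are
$\cI_k$-measurable, mutually independent and uniform.

(2) Take $(C,\cI_1,\lambda_1)$ as both the agent space and the sample space, and
$(C^2,\cI_2,\lambda_2)$ as the Fubini extension. The process
\[
f(i,\omega)=\beta\bigl(i[\omega]\oplus\omega[i]\bigr)
\]
is $\cI_2$-measurable and of Baire class two. Its random variables are mutually
independent and uniform on $[0,1]$. Every sample function is measurable and
uniformly distributed. For each coalition $S$, all but countably many sample
functions are uniformly distributed on $S$.
\end{theorem}

So rich Borel Fubini extensions exist. The process $H(\varphi(i),f(i,\omega))$,
with $H$ as in (\ref{E:random}), gives the following.

\begin{corollary}\label{C:variety}
Let $X$ be Polish and $\varphi:(C,\cI_1)\to\mathcal M(X)$ measurable. On the
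Fubini extension of Theorem \ref{T:risk} there is a measurable process with values
in $X$ that is a Borel function, whose random variables are mutually independent,
and whose $i$-th random variable has distribution $\varphi(i)$ for every $i$.
\end{corollary}

\begin{remark}\rm
Agent $i$ has a uniformly distributed location $p(i)=\beta(\xi(\{i\}))$, on which
her endowments and preferences may depend. By part (1), $p$ and $f_\omega$ are
independent under $\lambda_1$ for every $\omega$. The shocks therefore average
out on every Borel set of locations, in every state.

Part (1) also gives every finite group $F$ of agents its own independent shock
$\xi(F\cup\{\omega\})$. For example, let $W:[0,1]^2\to[0,1]$ be symmetric and
Borel, and link $i$ and $j$ when $\beta(\xi(\{i,j,\omega\}))\le W(p(i),p(j))$.
The links are independent. In every state the network is a Borel graph whose
subgraph densities, computed with the measures $\lambda_k$, are exactly those of
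the graphon $W$.
\end{remark}

We turn to random matching. The outcome for one agent must now agree with the
outcomes for her partners. We index her direct and indirect partners by a group
$G$ with identity $e$. We call her complete experience a \emph{role} $z$, and
write $gz$ for the role of her $g$-partner. A role determines a characteristic
$\ell(z)$ that is fixed in advance.

\begin{definition}
A \emph{matching law} consists of a Borel action of a countable group $G$ on a
standard Borel space $Z$, a Borel map $\ell$ from $Z$ to a standard Borel
probability space $(A,\nu)$, and a Borel family $(\zeta_a)_{a\in A}$ of
probability measures on $Z$. We require that $\zeta_a(\ell^{-1}(a))=1$ for every
$a$ and that $\zeta=\int\zeta_a\ud\nu$ be $G$-invariant.
\end{definition}

Invariance is the mass-transport condition familiar from the theory of random
networks \cite{AL}.

\begin{theorem}\label{T:match}
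Given a matching law, there are a Borel Fubini extension, a measurable map
$\alpha:I\to A$ with distribution $\nu$, conditional distributions $\lambda_a$ of
$\lambda$ given $\alpha=a$, and Borel maps $z:I\times\Omega\to Z$ and
$\pi^g:I\times\Omega\to I$ $(g\in G)$ with the following properties.

(1) For every $\omega$, the maps $\pi^g_\omega$ form an action of $G$ on $I$ that
preserves $\cI$ and $\lambda$. The sample function $z_\omega$ has distribution
$\zeta$, and it satisfies $z_\omega\circ\pi^g_\omega=gz_\omega$ and
$\ell\circ z_\omega=\alpha$.

(2) The process $z$ is $\cI\boxtimes\cF$-measurable, and every map
$(i,\omega)\mapsto(\pi^g(i,\omega),\omega)$ preserves $\cI\boxtimes\cF$ and
$\lambda\boxtimes P$.

(3) The random elements $\bigl(z_i,(\pi^g_i)_{g\ne e}\bigr)$, $i\in I$, are
mutually independent, where $I$ carries the $\sigma$-algebra $\cI$. The role
$z_i$ has distribution $\zeta_{\alpha(i)}$. Given $z_i$, the partners $\pi^g_i$,
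$g\ne e$, are independent with distributions $\lambda_{\ell(gz_i)}$.
\end{theorem}

Let $G$ have order two and exchange the two points of $Z=\{0,1\}$, and let $A$ be
a single point. Theorem \ref{T:match} and Lemma \ref{L:lln} then give a Borel form
of Theorem 2.4 of Duffie and Sun \cite{DS}.

\begin{corollary}\label{C:match}
On some Borel Fubini extension there is a Borel map $\pi:I\times\Omega\to I$,
measurable from $\cI\boxtimes\cF$ to $\cI$, such that:

(1) every $\pi_\omega$ is a $\lambda$-preserving involution without fixed points;

(2) the partners $\pi_i$ are mutually independent, each with distribution
$\lambda$;

(3) for all $S_1,S_2\in\cI$, almost surely
$\lambda(S_1\cap\pi_\omega^{-1}(S_2))=\lambda(S_1)\lambda(S_2)$.
\end{corollary}

\begin{remark}\rm
For dynamic models, let $G$ be a free product of groups of order two, one for each
occasion on which agents may be paired. Let $X=A\times X'$ be a Polish space of
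individual histories. In a finite population the pairings define an action of $G$,
with unpaired agents as fixed points. For a uniformly drawn agent $i$, the
histories of the agents $gi$ have a law on $Z=X^G$ that is invariant under the
shift $(gz)(h)=z(hg)$. The same is true of every weak limit of such laws, and of
the corresponding law in any continuum model whose pairings preserve the
population measure. Theorem \ref{T:match} reproduces each of these laws in a Borel
model, with a network of partners that almost surely has no cycles. The histories
can record which occasions led to a meeting, the types of those who met, the date
of the meeting and the duration of the partnership. The features studied in
\cite{DQS18} and \cite{DQS25} thus enter only through the law.
\end{remark}

The remaining results show that these constructions are optimal. The first says
that the Baire class in Theorem \ref{T:risk} cannot be lowered. It assumes no
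relation between the topology and the measure.

\begin{theorem}\label{T:baire}
Let $f$ be a process with coalitional aggregate certainty, and give $I$ any Polish
topology. Then either $f_i$ is almost surely constant for almost every $i$, or
almost every sample function fails to be of Baire class one.
\end{theorem}

In Theorem \ref{T:risk}, many agents share each location. The next result gives
the exact cost of telling agents apart by a measurable real number.

\begin{theorem}\label{T:choice}
In {\rm ZF+DC} the following are equivalent.

(a) Some subset of $[0,1]$ is not Lebesgue measurable.

(b) Some extension of the Lebesgue unit interval is the agent space of a Fubini
extension carrying a measurable random matching with properties (1)--(3) of
Corollary \ref{C:match}.

(c) Some extension of the Lebesgue unit interval is the agent space of a rich
Fubini extension.

(d) Some atomless agent space admits a one-to-one measurable map into $[0,1]$ and
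carries a process with coalitional aggregate certainty whose random variables are
uniform on $[0,1]$.
\end{theorem}

\begin{remark}\rm
By the argument for Corollary \ref{C:variety}, statement (c) is equivalent to
Theorem 1 of Sun and Zhang \cite{SZ}. Their theorem is therefore false in
Solovay's model, where Theorems \ref{T:risk} and \ref{T:match} hold. On the other
hand, it needs neither a Loeb space nor a well-ordering of the reals. Any
nonmeasurable set will do.
\end{remark}

\section{Appendix}

All our measures are defined through the following lemma, which is the pull-back
used in \cite{Green}.

\begin{lemma}\label{L:pull}
Let $(h_s)_{s\in\Sigma}$ be maps from a set $E$ to standard Borel spaces. For
countable $\Delta\subseteq\Sigma$, put $h_\Delta=(h_s)_{s\in\Delta}$. Let
$\vartheta_\Delta$ be Borel probability measures on the corresponding products,
consistent under projection. Suppose that the range of $h_\Delta$ meets every
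Borel set of positive $\vartheta_\Delta$-measure. Then the $\sigma$-algebra
generated by the $h_s$ carries a unique probability measure under which each
$h_\Delta$ has distribution $\vartheta_\Delta$. Every measurable real function is
a Borel function of some $h_\Delta$.
\end{lemma}

\pf{Proof:} By countable choice, the sets $h_\Delta^{-1}(B)$ with $B$ Borel form a
$\sigma$-algebra, and any countably many of them can be written with the same
$\Delta$. This gives the last assertion and uniqueness. Assign the measure
$\vartheta_\Delta(B)$ to $h_\Delta^{-1}(B)$. If
$h_\Delta^{-1}(B)=h_\Delta^{-1}(B')$, then $B\triangle B'$ misses the range of
$h_\Delta$ and is null. Together with consistency, this shows that the assignment
is well defined. In the same way, Borel sets with disjoint preimages have a null
intersection, which gives countable additivity. $\Box$

\medskip
We call the $h_s$ \emph{generators}. To \emph{declare a set null} is to include
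its indicator among the generators, with distribution concentrated at $0$. The
hypothesis on the range need only be checked for arbitrarily large $\Delta$. It
holds if some probability measure on $E$ gives $h_\Delta$ the distribution
$\vartheta_\Delta$. We call such a measure a \emph{witness}.

\pf{Proof of Theorem \ref{T:risk}:} Throughout, $R$ denotes a countably infinite
subset of $C$.

\pf{Step 1.} Suppose that $c_F\in C$ is given for every finite $F\subseteq R$. We
claim that some $x\notin R$ satisfies $\xi(F\cup\{x\})=c_F$ for all these $F$.

There is a table $x$ with $x[F]=c_F$ for all $F$, since there are only countably
many sets $F$. In fact there are uncountably many such tables, because the second
entry with the empty key is never read and can hold any value. Only countably many
points belong to $R$ or occur in a key of a member of $R$. Choose $x$ different
from all of them. Then $y[F']=0$ whenever $y\in R$ and $x\in F'$. By
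(\ref{E:xi}), $\xi(F\cup\{x\})=x[F]=c_F$.

\pf{Step 2.} Call a point of $C^k$ \emph{$R$-generic} if its coordinates are
distinct and lie outside $R$. Let $\xi^k_R$ be the family of all $\xi_{D,F}$ on
$C^k$ with $F\subseteq R$. It takes values in a countable power of $C$. Apply Step
1 successively to $R$, $R\cup\{x_1\}$, \dots, $R\cup\{x_1,\dots,x_{k-1}\}$, at the
$m$-th stage prescribing the $\xi_{D,F}$ with $\max D=m$. This shows that
$\xi^k_R$ maps the $R$-generic points \emph{onto} that power of $C$.

Take as generators on $C^k$ all the $\xi_{D,F}$, with independent uniform
distributions. Declare null the sets $\{x_m=x_n\}$ for $m\ne n$ and $\{x_m=r\}$
for $r\in C$. Lemma \ref{L:pull} applies and defines $(C^k,\cI_k,\lambda_k)$. The
generators are Borel, so $\cI_k$ consists of Borel sets. A permutation of the
coordinates permutes the generators, so it preserves $\cI_k$ and $\lambda_k$. The
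measure $\lambda_1$ is atomless because it carries a uniform random variable.

\pf{Step 3.} Write a point of $C^{k+l}$ as $(x,y)\in C^k\times C^l$. For fixed
$x$, each generator of $\cI_{k+l}$ is constant in $y$ or is a generator of
$\cI_l$. Hence all sections of measurable functions are measurable.

Let $h$ be bounded and $\cI_{k+l}$-measurable. There are $R$ and a bounded Borel
function $\Phi$ such that $h=\Phi(\xi^{k+l}_R)$ at all $R$-generic points. Fix an
$R$-generic $x\in C^k$. Then $(x,y)$ is $R$-generic for $\lambda_l$-almost all
$y$. The components $\xi_{D,F}(x,y)$ with $D\subseteq\{1,\dots,k\}$ make up
$\xi^k_R(x)$. Each remaining component equals $\xi_{D',F'}(y)$, where
\[
D'=\{m-k:m\in D,\ m>k\},\qquad F'=F\cup\{x_m:m\in D,\ m\le k\}.
\]
Since $x$ is $R$-generic, different pairs $(D,F)$ give different pairs $(D',F')$.
The remaining components are therefore independent and uniform under $\lambda_l$,
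and
\[
\int h(x,y)\ud\lambda_l(y)=\int\Phi(\xi^k_R(x),v)\ud v ,
\]
where $\mathrm{d}v$ is the product of uniform measures. Integrating over $x$ gives
the integral of $\Phi$ under the full product measure, which is
$\int h\ud\lambda_{k+l}$. The other order of integration follows by symmetry.
Clearly $\cI_k\otimes\cI_l\subseteq\cI_{k+l}$, and the formula applied to
rectangles shows that $\lambda_{k+l}$ extends $\lambda_k\otimes\lambda_l$. So we
have a graded probability space satisfying (1).

\pf{Step 4.} We have $f(i,\omega)=\beta(\xi(\{i,\omega\}))$ off the diagonal and
$f=0$ on it, so $f$ is $\cI_2$-measurable. Apart from one point,
$f_i=\beta\circ\xi_{\{1\},\{i\}}$ and $f_\omega=\beta\circ\xi_{\{1\},\{\omega\}}$.
By (1), the $f_i$ are mutually independent and uniform, and so are the $f_\omega$.
A coalition $S$ agrees outside some $R$ with a set determined by $\xi^1_R$. It is
therefore independent of $f_\omega$ for all $\omega\notin R$.

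Finally, define $f_n$ like $f$, but consulting only the first $n$ entries with
keys in $C^1$ in each table. The space $C^2$ splits into finitely many pieces,
each the intersection of an open set and a closed set, on each of which $f_n$ is
continuous. Hence $f_n$ is of Baire class one. Since $f_n\to f$ pointwise, $f$ is
of Baire class two. $\Box$

\pf{Proof of Theorem \ref{T:match}:} Each $r\in C$ will index a deterministic
arrangement of the population into roles. A state selects one arrangement and then
lets countably many agents trade places with others.

\pf{Step 1.} We first define a Markov random field on a free product. For a set
$R$, let $\Gamma_R$ be the free product of copies $G_r$ of $G$, $r\in R$. Write
$g_r$ for the copy of $g$ in $G_r$. For nonempty countable $R$, a
\emph{configuration over $R$} is a family $y$ of roles $y_{\gamma,r}\in Z$ and
\emph{tags} $\tau_\gamma\in C$, for $\gamma\in\Gamma_R$ and $r\in R$, such that
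\[
y_{g_r\gamma,r}=g\,y_{\gamma,r}
\quad\text{and}\quad
a_\gamma:=\ell(y_{\gamma,r})\text{ does not depend on } r .
\]
The configurations form a standard Borel space $Y_R$. The group $\Gamma_R$ acts on
it: $\delta y$ has roles $y_{\gamma\delta,r}$ and tags $\tau_{\gamma\delta}$.

For $a\in A$, define a probability measure $m^R_a$ on $Y_R$ by recursion on the
length of reduced words. Start with $a_e=a$. Once $a_\gamma$ is known, for every
$r$ such that $\gamma$ does not begin with a letter of $G_r$, draw $y_{\gamma,r}$
independently from $\zeta_{a_\gamma}$. This determines $y_{g_r\gamma,r}$ and
$a_{g_r\gamma}$ for all $g$. The tags are uniform, and independent of each other
and of the roles. Put $m^R=\int m^R_a\ud\nu$.

Let $q^R_a$ be the law on $Z\times Y_R^{G\setminus\{e\}}$ of a role $z$ drawn from
$\zeta_a$, followed by conditionally independent configurations with laws
$m^R_{\ell(gz)}$, $g\ne e$. Write $y|R$ for the restriction of a configuration to
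$\Gamma_R$ and $R$. We need three facts.

\smallskip
(M1) If $R\subseteq R'$ and $y$ has law $m_a^{R'}$, then $y|R$ has law $m^R_a$.

(M2) If $b\notin R$ and $y$ has law $m_a^{R\cup\{b\}}$, then $y|R$ is independent
of the pair $\bigl(y_{e,b},((g_by)|R)_{g\ne e}\bigr)$, and this pair has law
$q^R_a$.

(M3) The measure $m^R$ is $\Gamma_R$-invariant.

\smallskip
The first two are immediate from the recursion, since the sets $\Gamma_Rg_b$,
$g\in G$, are disjoint. For (M3), fix $b\in R$ and put $z=y_{e,b}$. For $g\in G$,
let the branch $B_g$ consist of the tags $\tau_{\gamma g_b}$ and the roles
$y_{\gamma g_b,r}$, where $\gamma$ does not end with a letter of $G_b$ and, for
the roles, $(\gamma,r)\ne(e,b)$. Then $y$ is determined by $(z,(B_g)_{g\in G})$.
Given $z$, the branches are independent, and the law of $B_g$ is a function of
$\ell(gz)$ that is the same for all $g$. The configuration $h_by$ corresponds to
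$(hz,(B_{gh})_{g\in G})$. Since $z$ has the invariant law $\zeta$, the map $h_b$
preserves $m^R$. These maps generate $\Gamma_R$.

\pf{Step 2.} We construct the agent space. Let $\N=\{1,2,\dots\}$,
$\N_0=\N\cup\{0\}$ and
\[
I=C^{\N}\times Y_{\N_0}.
\]
An agent $i=(J,y)$ consists of a list $J=(r_1,r_2,\dots)$ and a configuration. For
$r\in C$, let $n(J,r)$ be the least $n$ with $r_n=r$, or $0$ if there is none.
Define
\[
g_r\,i=(J,\,g_{n(J,r)}\,y),\qquad z_r(i)=y_{e,n(J,r)},\qquad
\alpha(i)=a_e,\qquad t(i)=\tau_e .
\]
These maps are jointly Borel in $r$ and $i$. The first defines an action of
$\Gamma_C$ on $I$. Moreover $z_r(g_ri)=gz_r(i)$ and $\ell(z_r(i))=\alpha(i)$.

For nonempty countable $R\subseteq C$, let $v_R(i)\in Y_R$ be the configuration
with roles $z_r(\gamma i)$ and tags $t(\gamma i)$. Then
$v_R(\delta i)=\delta v_R(i)$ for $\delta\in\Gamma_R$, and $v_{R'}(i)|R=v_R(i)$
for $R\subseteq R'$.

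Fix $a\in A$. Take the maps $v_R$ as generators, with distributions $m^R_a$, and
declare all singletons null. To obtain a witness, fix a list $J$ containing every
element of $R$ and draw $y$ from $m_a^{\N_0}$. The map $r\mapsto n(J,r)$ is then
one-to-one on $R$, so $v_R(J,y)$ has law $m^R_a$ by (M1). Singletons have measure
zero because the tags are uniform. Lemma \ref{L:pull} gives a $\sigma$-algebra
$\cI$ of Borel sets, not depending on $a$, and a measure $\lambda_a$ on it.

Every $S\in\cI$ agrees outside a countable set with some set $\{v_R\in B\}$, and
then $\lambda_a(S)=m^R_a(B)$. So we may put $\lambda=\int\lambda_a\ud\nu$. This
measure is atomless, since $t$ is uniform. By (M3), every $g_r$ preserves $\cI$
and $\lambda$.

\pf{Step 3.} We construct the sample space. Let $\Omega$ be the Borel set of all
\[
\omega=\bigl(b,(k_n,j_n)_{n\in\N}\bigr)\in C\times(I\times I)^{\N}
\]
such that the agents $k_1,j_1,k_2,j_2,\dots$ are distinct and
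$\alpha(k_n)=\alpha(j_n)$ for every $n$. Let $\sigma_\omega$ exchange $k_n$ with
$j_n$ for every $n$ and fix all other agents. Define Borel maps by
\[
z(i,\omega)=z_b(\sigma_\omega i),\qquad
\pi^g(i,\omega)=\sigma_\omega\,g_b\,\sigma_\omega\,i .
\]
The involution $\sigma_\omega$ preserves $\alpha$ and moves only countably many
agents. Property (1) therefore follows from Step 2.

Put
\[
X_R(i,\omega)=\bigl(z(i,\omega),\,(v_R(\pi^g(i,\omega)))_{g\ne e}\bigr).
\]
Take as generators on $\Omega$ the coordinate $b$ and the maps $X_R(k,\cdot)$ for
$k\in I$. We prescribe that, for each $R$, these be mutually independent, with $b$
uniform and $X_R(k,\cdot)$ of law $q^R_{\alpha(k)}$. The prescription is
consistent by (M1). Declare null the events $\{\pi^g(k,\cdot)=i\}$, for $g\ne e$
and $k,i\in I$.

To obtain a witness, fix $R$ and distinct agents $k_1,k_2,\dots$. Draw $b$
uniformly, and independently draw configurations $y_n$ from
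$m^{\N_0}_{\alpha(k_n)}$. Let $J$ be $b$ followed by a fixed enumeration of $R$,
with repetitions if $R$ is finite, and put $j_n=(J,y_n)$. Almost surely, $b$ is
not in $R$ and does not occur in the list of any $k_n$. Since $b$ occurs in the
list of $g_bj_n$, none of the agents $g_bj_n$ ($g\in G$, $n\in\N$) is one of the
$k_m$. These agents are also almost surely distinct, because their tags are
independent and uniform. Thus $\omega=(b,(k_n,j_n)_n)$ almost surely lies in
$\Omega$ and satisfies
\begin{equation}\label{E:witness}
z(k_n,\omega)=z_b(j_n),\qquad \pi^g(k_n,\omega)=g_bj_n\quad(g\ne e).
\end{equation}
By (M1) and (M2), given $b$, the $X_R(k_n,\cdot)$ are independent with laws
$q^R_{\alpha(k_n)}$. For $g\neq e$ each event $\{\pi^g(k_n,\cdot)=i\}$ has
probability zero, since $t(g_bj_n)$ is uniform.

Lemma \ref{L:pull} now defines $(\Omega,\cF,P)$, and $\cF$ consists of Borel sets.
Property (3) follows from the prescribed distributions and the description of
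$\cI$ in Step 2.

\pf{Step 4.} We construct the Fubini extension. Let $\cW$ be generated by
$\cI\otimes\cF$, the maps $X_R$, and the sets $\{(i,\omega):\pi^g(i,\omega)=k\}$
for $g\in G$ and $k\in I$. It consists of Borel sets. For fixed $i$, the sections
of these generators are $\cF$-measurable by definition. For fixed $\omega$, all
but countably many $i$ satisfy
\begin{equation}\label{E:section}
z(i,\omega)=z_b(i),\qquad \pi^g(i,\omega)=g_bi\quad\text{for all }g\in G,
\end{equation}
so the sections are $\cI$-measurable.

Let $h$ be bounded and $\cW$-measurable. It depends on countably many generators.
Hence there are countable sets $R\subseteq C$ and $K\subseteq I$ and a bounded
Borel function $\Phi$ such that
\[
h(i,\omega)=\Phi\bigl(v_R(i),X_R(i,\omega),\eta(\omega)\bigr)
\quad\text{whenever }\pi^g(i,\omega)\notin K\text{ for all }g\in G .
\]
Here $\eta$ consists of $b$, the maps $X_R(k,\cdot)$ for $k\in K$, and countably
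many indicators of $P$-null events. Put $\rho=\int m^R_a\otimes q^R_a\ud\nu(a)$.

Fix $i\notin K$. Almost surely no $\pi^g(i,\omega)$ lies in $K$. Also
$X_R(i,\cdot)$ is independent of $\eta$ and has law $q^R_{\alpha(i)}$. Thus
\[
\int h_i\ud P=\iint\Phi(v_R(i),x,u)\ud q^R_{\alpha(i)}(x)\ud P\eta^{-1}(u).
\]
This is a Borel function of $v_R(i)$, and its integral with respect to $\lambda$
is $\int\Phi\ud(\rho\otimes P\eta^{-1})$.

Next fix $\omega$ with $b\notin R$, as is almost surely the case. For all but
countably many $i$, (\ref{E:section}) holds and no $g_bi$ lies in $K$. By (M2),
applied to $v_{R\cup\{b\}}(i)$, the pair $(v_R(i),X_R(i,\omega))$ has law $\rho$
under $\lambda$. Thus
\[
\int h_\omega\ud\lambda=\int\Phi(v,x,\eta(\omega))\ud\rho(v,x),
\]
and the integral of this with respect to $P$ is again
$\int\Phi\ud(\rho\otimes P\eta^{-1})$.

The two iterated integrals agree. By monotone convergence,
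$Q(E)=\int P(E_i)\ud\lambda$ is a probability measure on $\cW$, and
$(I\times\Omega,\cW,Q)$ is a Fubini extension. The process $z$ is a component of
$X_R$, so it is $\cW$-measurable. Composition with
$(i,\omega)\mapsto(\pi^g(i,\omega),\omega)$ takes each generator of $\cW$ to a
$\cW$-measurable map, because $\pi^{g'}_\omega\pi^g_\omega=\pi^{g'g}_\omega$ and
$z_\omega\circ\pi^g_\omega=gz_\omega$. This map preserves $Q$ by (1) and the
Fubini property. That proves (2). $\Box$

\pf{Proof of Theorem \ref{T:baire}:} Suppose that the first alternative fails. A
distribution that is not a point mass charges two balls at positive distance from
each other, and the balls can be taken from a countable base of $X$. So there are
balls $B_1,B_2$ at distance $\varepsilon>0$ such that
\[
S=\{i: Pf_i^{-1}(B_1)>0\text{ and }Pf_i^{-1}(B_2)>0\}
\]
is a coalition. Fix a countable base of $I$, and write $\lambda^*$ for outer
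measure. Remove from $I$ all basic open sets $V$ with $\lambda^*(V\cap S)=0$. What
remains is a closed set $F$ with $\lambda^*(S\setminus F)=0$, so $F$ is nonempty.

If a basic open set $V$ meets $F$, then $\lambda^*(V\cap F\cap S)>0$. Choose a
measurable set $S_V$ with $V\cap F\cap S\subseteq S_V\subseteq S$ and
$\lambda(S_V)=\lambda^*(V\cap F\cap S)$. Every measurable subset of $S_V$ of
positive measure meets $V\cap F$.

There are countably many coalitions $S_V$. Hence almost every $\omega$ satisfies
\[
\lambda\bigl(S_V\cap f_\omega^{-1}(B_n)\bigr)=\int_{S_V}Pf_i^{-1}(B_n)\ud\lambda>0
\qquad(n=1,2)
\]
for all these $V$. For such $\omega$, the function $f_\omega$ takes values in both
$B_1$ and $B_2$ on every nonempty relatively open subset of $F$. Its restriction
to $F$ therefore has no point of continuity. By Baire's theorem
\cite[24.14]{Kechris}, a function of class one on a nonempty Polish space has a
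point of continuity. So $f_\omega$ is not of class one. $\Box$

\medskip
Two lemmas prepare for Theorem \ref{T:choice}. Call a set \emph{thick} if it meets
every Borel set of positive measure. The first lemma solves a system of equations
involving a nonmeasurable function. Each right-hand side may depend on all the
unknowns.

\begin{lemma}\label{L:diag}
Suppose that a nonmeasurable subset of $[0,1]$ exists. Then there is
$T:C\to\{0,1\}$ with the following property. Let $(W,m)$ be a standard Borel
probability space, let $s_n:W\to C$ be independent uniform Borel maps, and let
$\phi_n:W\to\{0,1\}$ be any Borel maps, $n\in\N$. Then the set
\[
\{p\in W: T(s_n(p))=\phi_n(p)\text{ for all }n\}
\]
is thick.
\end{lemma}

\pf{Proof:} Let $E\subseteq[0,1]$ be nonmeasurable. Take Borel supersets of $E$
and of its complement, each of least possible measure, and let $M$ be their
intersection. Then $M$ has positive measure, since otherwise $E$ would be
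measurable. Every Borel subset of $M$ of positive measure meets both $E$ and its
complement. Let $\theta:C\to M$ be a Borel isomorphism taking $\mu$ to normalized
Lebesgue measure, and put $T=1_E\circ\theta$. Both $T^{-1}(0)$ and $T^{-1}(1)$ are
thick in $C$.

We first reduce to the case in which $W=C^{\N}$ and the $s_n$ are the coordinates.
Apply (\ref{E:random}) to the conditional distribution of $m$ given $(s_n)_n$.
This gives a Borel map $\Psi:[0,1]\times C^{\N}\to W$ that takes the uniform
measure to $m$ and satisfies $s_n(\Psi(u,x))=x_n$ for all $n$, almost everywhere.
Given a Borel set $B\subseteq W$ of positive measure, fix $u$ such that
\[
B'=\{x:\Psi(u,x)\in B\text{ and }s_n(\Psi(u,x))=x_n\text{ for all }n\}
\]
has positive measure. Put $\phi_n'(x)=\phi_n(\Psi(u,x))$. It suffices to find
$x\in B'$ with $T(x_n)=\phi'_n(x)$ for all $n$.

Let $K_0\subseteq B'$ be compact and of positive measure. Suppose that we have
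chosen $x_1,\dots,x_{n-1}$ and a compact set $K_{n-1}$ of positive measure in the
product of the remaining factors. Choose a compact $K\subseteq K_{n-1}$ of
positive measure on which $\phi'_n(x_1,\dots,x_{n-1},\cdot)$ has a constant value
$c$. The points $x_n$ at which the section of $K$ has positive measure form a
Borel set of positive measure. Choose one with $T(x_n)=c$, and let $K_n$ be the
section of $K$ at that point.

The sets $\{(x_1,\dots,x_n)\}\times K_n$ are nonempty, compact and decreasing.
Their intersection is nonempty, so it consists of the point $x=(x_1,x_2,\dots)$.
This point lies in $B'$ and satisfies every equation. $\Box$

\begin{lemma}\label{L:names}
Suppose that a nonmeasurable subset of $[0,1]$ exists, and let
$(t,w):I\to C\times C$ be a Borel isomorphism. Then there is a bijection
$N:I\to C\times C$ with the following property. Let $(W,m)$ be a standard Borel
probability space, and let $\iota_n:W\to I$, $n\in\N$, be Borel maps such that the
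$t\circ\iota_n$ are independent and uniform. Then $m$ has an extension under which
the $N\circ\iota_n$ are uniform, and independent of each other and of the Borel
$\sigma$-algebra of $W$.
\end{lemma}

\pf{Proof:} Split the digits of $x\in C$ into infinite subsequences
$x^{(1)},x^{(2)},\dots$. With $T$ from Lemma \ref{L:diag}, define $\kappa:C\to C$
by $\kappa(x)=(T(x^{(1)}),T(x^{(2)}),\dots)$. Put $N(i)=(x,x')$, where
\[
x=w(i)\oplus\kappa(t(i)),\qquad x'=t(i)\oplus\kappa(x).
\]
This is a bijection, since we recover first $t(i)=x'\oplus\kappa(x)$ and then
$w(i)=x\oplus\kappa(t(i))$.

Give $W\times(C\times C)^{\N}$ the product $m'$ of $m$ and the uniform measure.
The graph of $p\mapsto(N(\iota_np))_n$ is the set of points $(p,(x_n,x_n')_n)$
such that
\[
\kappa(t(\iota_np))=w(\iota_np)\oplus x_n,\qquad
\kappa(x_n)=t(\iota_np)\oplus x_n'\qquad(n\in\N).
\]
Read digit by digit, these are equations of the form in Lemma \ref{L:diag}. The
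arguments of $T$ are $t(\iota_np)^{(k)}$ and $x_n^{(k)}$, for $n,k\in\N$, and they
are independent and uniform under $m'$. So the graph is thick. By Lemma
\ref{L:pull}, there is a measure on $W$ under which $(p,(N(\iota_np))_n)$ has
distribution $m'$. It is the required extension. $\Box$

\pf{Proof of Theorem \ref{T:choice}:} (a) $\Rightarrow$ (b). Use the sets $I$ and
$\Omega$ and the maps from the proof of Theorem \ref{T:match}, for the matching
law of Corollary \ref{C:match}. The tag $t(i)$ is an unconstrained coordinate of
$i$, and the other coordinates range over an uncountable standard Borel space.
Hence there is a Borel isomorphism $(t,w):I\to C\times C$. Let $N$ be given by
Lemma \ref{L:names}.

We add the names $N(i)$ to the generators. That is, in the definition of $v_R(i)$,
and hence of $X_R$, we replace the tag $t(\gamma i)$ by the pair
$(t(\gamma i),N(\gamma i))$. In the laws $m^R_a$ and $q^R_a$, the tags are now
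independent and uniform on $C^3$. Facts (M1)--(M3) and the identities for $v_R$ in
Step 2 are unchanged. Only the two witnesses have to be supplied again, and we may
take $R$ infinite.

Under the witness of Step 2, the agents $\gamma i$, $\gamma\in\Gamma_R$, have
independent uniform tags $t(\gamma i)$. Lemma \ref{L:names} extends this witness
so that their names are uniform and independent of each other and of $i$. The
extension is a witness for the new generators of $\cI$.

Under the witness of Step 3, formula (\ref{E:witness}) shows that the names
occurring in the $X_R(k_n,\cdot)$ are those of the agents $\gamma g_bj_n$, for
$\gamma\in\Gamma_R$, $g\ne e$ and $n\in\N$. These agents are Borel functions of
$(b,y_1,y_2,\dots)$, and their tags are independent and uniform. Lemma
\ref{L:names} again gives a witness for the new generators.

Apart from its assertions that sets are Borel, the rest of that proof uses only
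the prescribed distributions and the identities between the maps. So it applies as
it stands. We obtain a Fubini extension and a matching with properties (1)--(3) of
Corollary \ref{C:match}, and now the bijection $N$ is $\cI$-measurable and
uniformly distributed.

Identify $I$ with $[0,1]$ by means of $N$ and a measure-preserving Borel
isomorphism from $C\times C$ to $[0,1]$. Then $\cI$ contains the Borel sets, and
$\lambda$ agrees with Lebesgue measure on them. Finally, complete $\lambda$, $P$
and $Q$. The Fubini property survives because almost all sections of a $Q$-null
set are null. The maps $\pi$, $\pi_i$ and $\pi_\omega$ take their measures to
$\lambda$, so they remain measurable, and (1)--(3) still hold. The completed agent
space extends the Lebesgue unit interval.

(b) $\Rightarrow$ (c). Regarded as a process with values in $[0,1]$, the matching
$\pi$ is measurable, and its random variables are independent and uniform.

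(c) $\Rightarrow$ (d). Use the identity map of $[0,1]$ and Lemma \ref{L:lln}.

(d) $\Rightarrow$ (a). This is the argument of Feldman and Gilles \cite{FG}. Let
$N:I\to[0,1]$ be one-to-one and measurable, and let $f$ be the process. The Borel
measure $m=\lambda N^{-1}$ is atomless. For almost every $\omega$, the set
$E=\{i:f(i,\omega)\le1/2\}$ is in $\cI$ and satisfies
\[
\lambda(E\cap N^{-1}(V))=m(V)/2
\]
for all intervals $V$ with rational endpoints, and hence for all Borel sets $V$.
Fix such an $\omega$, and let $V_1\subseteq N(E)\subseteq V_2$ be Borel. Since $N$
is one-to-one, $N^{-1}(V_1)\subseteq E\subseteq N^{-1}(V_2)$. Thus
$m(V_1)=m(V_1)/2$, so that $m(V_1)=0$, while $m(V_2)\ge\lambda(E)=1/2$. Hence
$N(E)$ is not measurable for the completion of $m$. A Borel isomorphism taking $m$
to Lebesgue measure takes $N(E)$ to a set that is not Lebesgue measurable. $\Box$

\begin{thebibliography}{99}

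\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks,
\emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{Anderson} R. M. Anderson, Non-standard analysis with applications to
economics, in \emph{Handbook of Mathematical Economics IV}, North-Holland, 1991.

\bibitem{Doob} J. L. Doob, Stochastic processes depending on a continuous
parameter, \emph{Trans. Amer. Math. Soc.} 42 (1937), 107--140.

\bibitem{DQS18} D. Duffie, L. Qiao and Y. Sun, Dynamic directed random matching,
\emph{J. Econ. Theory} 174 (2018), 124--183.

\bibitem{DQS25} D. Duffie, L. Qiao and Y. Sun, Continuous-time random matching,
\emph{Ann. Appl. Probab.} 35 (2025).

\bibitem{DS} D. Duffie and Y. Sun, Existence of independent random matching,
\emph{Ann. Appl. Probab.} 17 (2007), 386--419.

\bibitem{FS} A. Fatalini and L. Serafin, There can be equitable social welfare
orders but no fair voting system, arXiv:2610.28269, 2026.

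\bibitem{FG} M. Feldman and C. Gilles, An expository note on individual risk
without aggregate uncertainty, \emph{J. Econ. Theory} 35 (1985), 26--32.

\bibitem{Green} E. J. Green, Individual-level randomness in a nonatomic
population, working paper, 1994; revised version, arXiv:1904.00849.

\bibitem{Judd} K. L. Judd, The law of large numbers with a continuum of IID random
variables, \emph{J. Econ. Theory} 35 (1985), 19--25.

\bibitem{Kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd
ed., Springer, 2002.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{Keisler} H. J. Keisler, Probability quantifiers, in
\emph{Model-Theoretic Logics}, Springer, 1985, 509--556.

\bibitem{Litak} T. Litak, Infinite populations, choice and determinacy,
\emph{Studia Logica} 106 (2018), 969--999.

\bibitem{LR} M. Luby and C. Rackoff, How to construct pseudorandom permutations
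from pseudorandom functions, \emph{SIAM J. Comput.} 17 (1988), 373--386.

\bibitem{Podczeck} K. Podczeck, On existence of rich Fubini extensions,
\emph{Econ. Theory} 45 (2010), 1--22.

\bibitem{PP} K. Podczeck and D. Puzzello, Independent random matching,
\emph{Econ. Theory} 50 (2012), 1--29.

\bibitem{Rado} R. Rado, Universal graphs and universal functions, \emph{Acta
Arith.} 9 (1964), 331--340.

\bibitem{Solovay} R. M. Solovay, A model of set-theory in which every set of reals
is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\bibitem{Sun} Y. Sun, The exact law of large numbers via Fubini extension and
characterization of insurable risks, \emph{J. Econ. Theory} 126 (2006), 31--69.

\bibitem{SZ} Y. Sun and Y. Zhang, Individual risk and Lebesgue extension without
aggregate uncertainty, \emph{J. Econ. Theory} 144 (2009), 432--443.

\bibitem{Zame} W. R. Zame, Can intergenerational equity be operationalized?,
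\emph{Theoretical Economics} 2 (2007), 187--202.

\end{thebibliography}

\end{document}
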